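# Exact bounds on the superparamagnetic relation for finite classical magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain nonperturbative bounds on the relation $m=MB_D(M\mathcal NH/T)$ between the induced and the intrinsic magnetization of a particle of $\mathcal N$ classical $D$-component spins. For arbitrary ferromagnetic exchange, shape, temperature and nonzero field, $m/M$ lies strictly between the Langevin function $B_D$ and the spherical-model function $B_\infty$. Its distance from either curve is controlled, uniformly in the field, by the zero-field variance of the squared moment. This variance satisfies a lower bound that holds at all temperatures and is saturated by spin-wave theory. For periodic cubes of side $N$ with a generic weak ferromagnetic tail in the exchange, we prove an upper bound of the same order. The error of the relation is then of order $[T/(JN)]^2$ at fixed temperature in the ordered phase.

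## 1 Introduction

An isotropic magnetic particle with the moment $\mathbf M=\mathcal N^{-1}\sum_i\mathbf s_i$ is characterized by the induced magnetization $m=|\langle\mathbf M\rangle|$ and the intrinsic magnetization $M=\langle\mathbf M^2\rangle^{1/2}$. They are commonly connected by

$$m=MB_D(Mx),\qquad x\equiv\mathcal NH/T, \tag{1}$$

where $B_1(y)=\tanh y$ for Ising spins and $B_3(y)=\coth y-1/y$ for Heisenberg spins.

Equation (1) was tested numerically by Wildpaner [1], and spin-wave corrections to the Langevin law were studied by Fisher and Privman [2]. Kachkachi and Garanin [3] showed by a low-field expansion that it is not exact for finite $D$. They found that in large particles at high temperatures $B_D$ is replaced by

$$B_\infty(y)=\frac{2y/D}{1+\sqrt{1+(2y/D)^2}} . \tag{2}$$

In the harmonic approximation they obtained an error of order $[T/(JN)]^2$ for a cube of side $N$.

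Effective Goldstone-mode theories [4–6] predict the same size dependence throughout the ordered phase, but they do not bound their remainders. Rigorous low-temperature expansions [7,8] concern local correlations in the infinite system. Concentration of the modulus of the magnetization has been proved at low temperatures for the Ising model (see, e.g., Ref. [9]) and recently for the quantum Heisenberg model [10]. We know of no bound on the error of Eq. (1) for a finite particle that covers all fields and temperatures.

Here we derive such bounds. Write

$$y=Mx,\qquad F=m/M,\qquad \Delta=B_D(y)-F .$$

The correction $\delta$ of Ref. [3] equals $-M\Delta$. Let the subscript 0 refer to zero field, and define

$$U=\frac{\langle\mathbf M^4\rangle_0}{M_0^4}-1,\qquad \gamma=\frac{2-DU}{D+2}. \tag{3}$$

Either number is equivalent to the Binder cumulant. Throughout, $c$ and $C$ denote positive constants that depend only on $D$.

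The article is organized as follows. In Sec. 2 we prove that every isotropic ferromagnet obeys

$$B_\infty(y)<F<B_D(y),\qquad m\ge M_0B_D(M_0x), \tag{4}$$

and we give an exact formula for $\Delta$. In Sec. 3 we complete the proof of

$$cU\le\sup_H\Delta\le CU^{3/4},\qquad c\gamma\le\sup_H\,[F-B_\infty(y)]\le\gamma/2 . \tag{5}$$

The upper bound on $\Delta$ improves to $CU$ for $M_0x\le U^{-1/2}$, and for the Ising model it does so at all fields. In Sec. 4 we bound $U$ from below at all temperatures, with the exact spin-wave coefficient. There we also prove the upper bound of the same order for generic exchange.

## 2 Basic Relations

We consider $\mathcal N\ge2$ unit vectors $\mathbf s_i\in\mathbb R^D$ at $T>0$ and $x>0$, with

$$\mathcal H=-\mathbf H\cdot\sum_i\mathbf s_i-\frac12\sum_{i\ne j}J_{ij}\,\mathbf s_i\cdot\mathbf s_j,\qquad J_{ij}=J_{ji}\ge0 .$$

Put $r=|\mathbf M|$, $R=r^2$ and $B=B_D$. The direction of $\mathbf M$ is uniformly distributed in zero field, so the normalized partition function is

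$$Z(x)=\langle Z_D(rx)\rangle_0,\qquad Z_D(z)=\sum_{n\ge0}\frac{(z^2/4)^n}{n!\,(D/2)_n}=\prod_n\left(1+\frac{z^2}{\zeta_n^2}\right). \tag{6}$$

Here $\zeta_n$ are the positive zeros of the Bessel function of order $D/2-1$. One has $B=Z_D'/Z_D$ and $m=Z'/Z$.

The field multiplies the distribution of $r$ by $Z_D(rx)/Z(x)$. This weight increases with $r$, so $M\ge M_0$. Applying the Laplacian in the field variable to $Z$ gives the identity used in Ref. [3],

$$M^2=m^2+m'+(D-1)m/x,\qquad m'\equiv dm/dx . \tag{7}$$

Similarly, $1=B^2+B'+(D-1)B/y$, while $1=B_\infty^2+DB_\infty/y$. Subtracting these from Eq. (7) divided by $M^2$, we find

$$\Delta\,[B+F+(D-1)/y]=m'/M^2-B'(y), \tag{8}$$

$$(F-B_\infty)\,(F+1/B_\infty)=(m/x-m')/M^2 . \tag{9}$$

### 2.1 The Langevin function

By Eq. (6), $m=\langle rB(rx)\rangle$, where

$$rB(rx)=\sum_n\frac{2xR}{x^2R+\zeta_n^2}.$$

Expand each term around $R=M^2$ using $1/u=1/u_0-(u-u_0)/u_0^2+(u-u_0)^2/(uu_0^2)$. The linear terms average to zero, which leaves the exact formula

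$$\Delta=\frac{2y^3}{M^4}\sum_n\frac{\zeta_n^2}{(y^2+\zeta_n^2)^2}\left\langle\frac{(R-M^2)^2}{x^2R+\zeta_n^2}\right\rangle . \tag{10}$$

Since $R$ is not constant, $\Delta>0$. Dropping $x^2R$ in the last denominator gives

$$\Delta\le\frac{B-yB'}{2}\,\frac{\operatorname{Var}R}{M^4}\le\frac{\operatorname{Var}R}{2M^4}, \tag{11}$$

where the variance is taken in the field. If instead one replaces $R$ by $M^2$ in that denominator, one obtains $(B-yB'-y^2B'')\operatorname{Var}R/(8M^4)$. This is the low-temperature correction of Ref. [3], whose parameter $\alpha$ thus corresponds to $U/8$.

The function $m_0=M_0B(M_0x)$ satisfies Eq. (7) with $M_0$ in place of $M$. Therefore

$$\frac d{dx}\left[x^{D-1}Z(x)Z_D(M_0x)(m-m_0)\right]=x^{D-1}Z(x)Z_D(M_0x)(M^2-M_0^2)\ge0 .$$

The bracket vanishes at $x=0$, so $m\ge m_0$. Thus Eq. (1) overestimates $m$ if one uses $M(H)$, and underestimates it if one uses $M_0$.

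### 2.2 The spherical-model function

The Lee–Yang theorem states that for $J_{ij}\ge0$ all zeros of $Z$ are purely imaginary. It was proved in Ref. [11] for $D=1$, in Ref. [12] for $D=2,3$, and recently for all $D$ by Liu and by Sun [13]. Since $Z$ is even and of exponential type,

$$Z(x)=\prod_n(1+x^2/x_n^2),\qquad x_n>0 . \tag{12}$$

The use of this product to obtain inequalities goes back to Newman [14].

Let $p_l(x)=\sum_n(x^2+x_n^2)^{-l}$. Then

$$m=2xp_1,\qquad m/x-m'=4x^2p_2>0 . \tag{13}$$

By Eq. (9) this proves $F>B_\infty$ and completes the proof of Eq. (4).

Comparing the $x^2$ and $x^4$ terms of Eqs. (6) and (12) gives $p_1(0)=M_0^2/(2D)$ and $p_2(0)/p_1(0)^2=\gamma$. In particular, $0<U<2/D$. By the Cauchy–Schwarz inequality,

$$\frac{d}{d(x^2)}\frac{p_2}{p_1^2}=\frac{2(p_2^2-p_1p_3)}{p_1^3}\le0 .$$

Hence $m/x-m'\le\gamma m^2$, and Eq. (9) yields

$$F-B_\infty\le\frac{\gamma F^2}{F+1}\le\frac\gamma2 . \tag{14}$$

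Neither curve in Eq. (4) can be improved. A connected particle approaches $B_D$ as $T\to0$, whereas free spins have $\gamma=2/[(D+2)\mathcal N]$ and approach $B_\infty$ as $\mathcal N\to\infty$. Equation (14), applied to a single rigid spin, also shows that $B_D-B_\infty\le1/(D+2)$.

## 3 The superparamagnetic relation at arbitrary fields

In this section we rescale $r\to r/M_0$ and $x\to M_0x$, so that $M_0=1$ and $M\ge1$. This does not change $y$, $F$, $\Delta$ or $U$. We put $\sigma=\sqrt U$.

### 3.1 Low fields

Equations (12) and (13) give $Z(x)\le e^{x^2/(2D)}$ and $m'\le m/x\le1/D$. By Eq. (7), $M^2\le2$ for $x\le1$.

Keep only the first term of Eq. (10). Since $Z_D(rx)\ge1+x^2R/(2D)\ge c(x^2R+\zeta_1^2)$, its average is at least $c\langle(R-M^2)^2\rangle_0\ge cU$. Thus

$$\Delta\ge cUx^3,\qquad x\le1 . \tag{15}$$

Next, $x_n^{-2}\le1/(2D)$ implies $p_2(1)\ge cp_2(0)\ge c\gamma$. Equations (9) and (13) then give $F-B_\infty\ge c\gamma$ at $x=1$. This proves both lower bounds in Eq. (5).

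### 3.2 Large values of the moment

A strong field could, in principle, select rare configurations with large $r$ that contribute little to $U$. We limit this effect by proving, for $\sigma$ below a constant depending on $D$,

$$\langle e^{t(r-1)_+}\rangle_0\le\exp[C(1+\sigma^3t^3)],\qquad t\ge0, \tag{16}$$

where $u_+=\max(u,0)$.

The analytic input is the following lemma. It is related to the Marcinkiewicz theorem, to its extension to angular domains by Vishnyakova and Ostrovskii, and to the stability theorem of Eremenko and Fryntov [15].

**Lemma.** *Let $g$ be analytic, free of zeros and of exponential type in $\operatorname{Re}w\ge0$, and real for real $w$. If $|g(i\theta)-1|\le(1+|\theta|)/4$ for all real $\theta$, then $\ln g(u)\le C(1+u^3)$ for $u\ge0$, with an absolute constant $C$.*

*Proof.* Set $f=\ln\{g/[2(1+w)]\}$. Then $\operatorname{Re}f\le0$ on the imaginary axis, and $|f(i\theta)|\le C$ for $|\theta|\le1$. The Phragmén–Lindelöf principle gives $\operatorname{Re}f\le\tau\operatorname{Re}w$ for some $\tau$. The Herglotz representation of $\tau w-f$ therefore gives

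$$f(w)=bw-\int_0^\infty\frac{w\,\nu(\theta)\,d\theta}{w^2+\theta^2},\qquad \nu(\theta)=-\frac2\pi\operatorname{Re}f(i\theta)\ge0,$$

with real $b$. Write $f=f_1+w\varphi(w^2)$, where $f_1$ is the contribution of $0<\theta<1$ and

$$\varphi(v)=b-\int_1^\infty\frac{\nu(\theta)\,d\theta}{v+\theta^2}.$$

On the imaginary axis, $\operatorname{Re}f_1$ is bounded and supported in $|\theta|\le1$, and $\operatorname{Im}f_1$ is its Hilbert transform. Hence $f_1$ is bounded in $L^2$ there. It follows that $|f_1(i\theta)|\le C$ at some point $\theta_1\in[1/8,1/4]$ and at some point $\theta_2\in[1/2,3/4]$. Consequently $|\varphi(-\theta_1^2)|\le C$ and $|\varphi(-\theta_2^2)|\le C$.

The function $\varphi$ is concave on $(-1,\infty)$. For $v\ge0$ it lies below the line through these two values, so $\varphi(v)\le C(1+v)$. Since $f_1(u)\le0$ for $u\ge0$, we obtain $f(u)\le C(u+u^3)$. ∎

To apply the lemma, we first lower the number of components. The series in Eq. (6) gives $Z_d=Z_{d+2}+zZ_{d+2}'/d$. Acting on a product of the form (12), this operation multiplies it by

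$$1+\frac2d\sum_n\frac{z^2}{z^2+x_n^2}.$$

This factor is positive for $z^2>0$ and nonreal for nonreal $z^2$, so the result again has only imaginary zeros. By repetition, there is a $d\le3$ for which $\langle Z_d(rz)\rangle_0$ has no zeros in $\operatorname{Re}z>0$. Define

$$\Phi(w)=\frac{\langle Z_d(r(1+w))\rangle_0}{Z_d(1+w)} .$$

The standard Bessel asymptotics give

$$|Z_d(z)|+|Z_d'(z)|\le Ce^{\operatorname{Re}z}(1+|z|)^{-(d-1)/2},\qquad\operatorname{Re}z\ge0,$$

$$|Z_d(z)|\ge ce^{\operatorname{Re}z}|z|^{-(d-1)/2},\qquad\operatorname{Re}z\ge1 .$$

Since $r$ is bounded, $\Phi$ is of exponential type. For $z=1+i\theta$ one has

$$|Z_d(rz)/Z_d(z)-1|\le C|z|\,|r-1|\,e^r .$$

For $r\ge1/2$ this follows by integrating the derivative. For $r<1/2$ the left side is at most $C|z|$, because $d\le3$.

Now $|r-1|\le|R-1|$ and $\langle e^{2r}\rangle_0\le CZ(4)\le C$. The Cauchy–Schwarz inequality thus gives

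$$|\Phi(i\theta)-1|\le C_1\sigma(1+|\theta|).$$

If $4C_1\sigma\le1$, the lemma applies to $g(w)=\Phi(w/(4C_1\sigma))$ and yields $\ln\Phi(t)\le C(1+\sigma^3t^3)$. Finally, for $r\ge1$,

$$\frac{Z_d(r(1+t))}{Z_d(1+t)}\ge\frac cr\,e^{(1+t)(r-1)}\ge c\,e^{t(r-1)} .$$

Averaging this inequality proves Eq. (16).

### 3.3 The three field ranges

For $x\ge1$ the bracket in Eq. (8) is at least $B(1)$. Since $B'\ge0$ and $m'\le M/x$,

$$\Delta\le Cm'/M^2\le C/x . \tag{17}$$

We may now assume that $\sigma$ is small, since otherwise $\Delta\le1\le CU$. Jensen's inequality in $R$ gives $Z(x)\ge Z_D(x)$, and $0\le B\le1$. Hence the weight introduced by the field satisfies

$$Z_D(rx)/Z(x)\le Z_D(rx)/Z_D(x)\le e^{x(r-1)_+}. \tag{18}$$

Let $x\le1/\sigma$. For $r>1$ one has $(R-1)^2\le8\sigma^2e^{2(r-1)/\sigma}$. Equations (16) and (18) give

$$\operatorname{Var}R\le\langle(R-1)^2e^{x(r-1)_+}\rangle_0\le U+8\sigma^2\langle e^{3(r-1)_+/\sigma}\rangle_0\le CU .$$

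By Eq. (11), $\Delta\le CU$.

Let $x\ge1/\sigma$. In the disc $|z-x|\le x/2$ consider the analytic function

$$h(z)=\ln Z(z)-z+\tfrac12(D-1)\ln x .$$

Since $|Z(z)|\le Z(\operatorname{Re}z)$, Eqs. (16) and (18) give $\operatorname{Re}h\le C\sigma^3x^3$ in the disc. Also $Z\ge Z_D$ gives $h(x)\ge-C$. The Borel–Carathéodory inequality then yields $m'(x)=h''(x)\le C\sigma^3x$, and Eq. (17) gives $\Delta\le C\sigma^3x$.

Restoring the original units, we have proved

$$\Delta\le C\times\begin{cases}U,& M_0x\le U^{-1/2},\\ U^{3/2}M_0x,& U^{-1/2}\le M_0x\le U^{-3/4},\\ 1/(M_0x),& M_0x\ge U^{-3/4}.\end{cases} \tag{19}$$

This completes the proof of Eq. (5). For Ising spins, $m'$ decreases with the field by the GHS inequality [16]. Then $m'\le C\sigma^2$ for all $x\ge1/\sigma$, and $\sup_H\Delta\le CU$.

## 4 Spin-wave bounds for finite-size magnetic particles

### 4.1 General

In Secs. 4.1 and 4.2 we take $D\ge2$ and $H=0$, and write $\beta=1/T$. The correlations $G_{ij}=\langle\mathbf s_i\cdot\mathbf s_j\rangle_0$ are nonnegative by the first Griffiths inequality. Define two Laplacian matrices by

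$$\phi^{T}L\phi=\frac12\sum_{ij}J_{ij}(\phi_i-\phi_j)^2,\qquad \phi^{T}\Lambda\phi=\frac12\sum_{ij}G_{ij}(\phi_i-\phi_j)^2 .$$

We claim that for every positive semidefinite matrix $K$ and every $T$,

$$\operatorname{Var}_0R\;\operatorname{Tr}[(KL)^2]\ \ge\ \frac{2(D-1)T^2}{\mathcal N^4}\,(\operatorname{Tr}K\Lambda)^2 . \tag{20}$$

This is a second-order analogue of Mermin's classical Bogoliubov inequality [17]. Earlier rigorous lower bounds on longitudinal fluctuations [12,18] concern the bulk susceptibility in a field.

Let $t^a$ run over the antisymmetric matrices $\mathbf e_p\mathbf e_q^T-\mathbf e_q\mathbf e_p^T$ with $p<q$, and write $K=\sum_l\phi^l(\phi^l)^T$. For each pair $(\phi,t)=(\phi^l,t^a)$ introduce

$$X=\sum_i\phi_i\,(t\mathbf s_i)\cdot\frac{\partial}{\partial\mathbf s_i},\qquad S_X=e^{\beta\mathcal H}X^2e^{-\beta\mathcal H}=\beta^2(X\mathcal H)^2-\beta X^2\mathcal H .$$

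The vector field $X$ preserves the uniform measure on the spheres. Hence $\beta\langle fX\mathcal H\rangle=\langle Xf\rangle$ and $\langle fS_X\rangle=\langle X^2f\rangle$ for any smooth $f$.

Put $S=\sum_XS_X$. Using $\sum_a(t^a)^2=-(D-1)\mathbb 1$, one finds

$$\langle S\rangle=0,\qquad\langle RS\rangle=-2(D-1)\mathcal N^{-2}\operatorname{Tr}K\Lambda .$$

Equation (20) will follow from the Cauchy–Schwarz inequality once we show that

$$\langle S^2\rangle\le2(D-1)\beta^2\operatorname{Tr}[(KL)^2]. \tag{21}$$

Let $Y$ correspond to a second pair $(\psi,t')$. Integration by parts gives

$$\langle S_XS_Y\rangle=2\beta^2\langle(YX\mathcal H)^2\rangle+2\beta\langle XY^2X\mathcal H\rangle-\beta\langle Y^2X^2\mathcal H\rangle . \tag{22}$$

For a bond $e=(i,j)$ and a matrix $V$, set $f_e[V]=\mathbf s_i\cdot V\mathbf s_j$. Then $\mathcal H=-\sum_eJ_ef_e[\mathbb 1]$ and $\langle f_e[V]\rangle=G_e\operatorname{tr}V/D$.

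The field $X$ acts on $V$ by $V\mapsto\phi_jVt-\phi_itV$. This map is skew-adjoint with respect to the norm $|V|^2=\operatorname{tr}V^TV$. With $u_e=\phi_j-\phi_i$ and $v_e=\psi_j-\psi_i$, it gives $X^2\mathbb 1=u_e^2t^2$ and

$$YX\mathbb 1=A_e+\Sigma_e,\qquad A_e=\tfrac12u_e(\psi_i+\psi_j)[t,t'],\qquad\Sigma_e=\tfrac12u_ev_e\{t,t'\}.$$

Here $A_e$ is antisymmetric and $\Sigma_e$ is symmetric. By skew-adjointness,

$$\operatorname{tr}(XY^2X\mathbb 1)=|A_e|^2+|\Sigma_e|^2,\qquad\operatorname{tr}(Y^2X^2\mathbb 1)=u_e^2v_e^2\operatorname{tr}(t^2t'^2).$$

Four-spin averages are $O(D)$-invariant tensors, so they are combinations of products of Kronecker symbols. It follows that $\langle f_e[\Sigma_e]f_{e'}[A_{e'}]\rangle=0$. Moreover,

$$2|\Sigma_e|^2-u_e^2v_e^2\operatorname{tr}(t^2t'^2)=u_e^2v_e^2\operatorname{tr}[(tt')^2]=2u_e^2v_e^2\,\delta_{tt'}\ge0 .$$

Inserting these relations in Eq. (22), we obtain

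$$\begin{aligned}\langle S_XS_Y\rangle\le{}&2\beta^2\Big\langle\Big(\sum_eJ_ef_e[\Sigma_e]\Big)^2\Big\rangle\\&+2\beta\Big\{\beta\Big\langle\Big(\sum_eJ_ef_e[A_e]\Big)^2\Big\rangle-\frac1D\sum_eJ_eG_e|A_e|^2\Big\}.\end{aligned} \tag{23}$$

The expression in braces is nonpositive by the diamagnetic inequality [19], which we verify in the form needed. Replace $f_e[\mathbb 1]$ by $f_e[e^{\lambda A_e}]$ in the Hamiltonian. Since $[t,t']$ is zero or $\pm$ one of the $t^a$, all these rotations act in the same plane.

Fix the lengths of the spin projections on that plane, and fix the remaining components. Each bond weight then has nonnegative Fourier coefficients in the angle difference, and the rotation multiplies them by phases. The partition function is therefore maximal at $\lambda=0$. The second derivative of its logarithm there is $\beta$ times the expression in braces.

It remains to sum the first term of Eq. (23) over $X$ and $Y$. The result is

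$$2\beta^2\sum_{ee'}J_eJ_{e'}\Gamma_{ee'}^2\Big\langle\sum_{ab}c_e^{ab}c_{e'}^{ab}\Big\rangle,\qquad\Gamma_{ee'}=\sum_lu_e^lu_{e'}^l,\qquad c_e^{ab}=\tfrac12f_e[\{t^a,t^b\}].$$

Since $\sum_a(t^a\mathbf s)(t^a\mathbf s)^T=\mathbb 1-\mathbf s\mathbf s^T$, one has

$$\sum_{ab}(c_e^{ab})^2\le\sum_{ab}(t^a\mathbf s_i\cdot t^b\mathbf s_j)^2=D-2+(\mathbf s_i\cdot\mathbf s_j)^2\le D-1 .$$

Together with $\sum_{ee'}J_eJ_{e'}\Gamma_{ee'}^2=\operatorname{Tr}[(KL)^2]$ and the Cauchy–Schwarz inequality, this proves Eq. (21) and hence Eq. (20).

For a connected particle, let $L^+$ be the inverse of $L$ on functions of zero mean, extended by zero on constants. The choice $K=L^+\Lambda L^+$ gives

$$\operatorname{Var}_0R\ \ge\ \frac{2(D-1)T^2}{\mathcal N^4}\operatorname{Tr}[(L^+\Lambda)^2]. \tag{24}$$

The coefficient is optimal. As $T\to0$ for a fixed particle, $G_{ij}\to1$, and the right side becomes

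$$U_{\rm SW}=\frac{2(D-1)T^2}{\mathcal N^2}\operatorname{Tr}[(L^+)^2]. \tag{25}$$

In the same limit, Laplace's method gives $1-R\simeq\mathcal N^{-1}\sum_i\boldsymbol\Pi_i^2$. Here the $D-1$ transverse components $\boldsymbol\Pi_i$ are Gaussian with covariance $TL^+$. The variance of this expression is exactly $U_{\rm SW}$.

### 4.2 Free and periodic boundary conditions

For a cube of side $N$ with nearest-neighbour exchange $J$, put $J_0=6J$. In terms of the lattice sums $c_N$ and $W_N$ of Ref. [3],

$$U_{\rm SW}=2(D-1)\left(c_N+\frac{W_N}N\right)\left(\frac T{J_0N}\right)^2 .$$

This equals their $8\alpha$ up to a relative correction of order $1/N$. The crossover $M_0x\sim U^{-1/2}$ in Eq. (19) then corresponds to their field $H_S$.

Consider first free boundaries, with the particle an arbitrary subset of the simple cubic lattice. Take the three coordinate functions $\xi_i^l$ as the vectors $\phi^l$. Then

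$$\operatorname{Tr}[(KL)^2]\le3(J\mathcal N)^2,\qquad\operatorname{Tr}K\Lambda=\frac12\sum_{ij}|\boldsymbol\xi_i-\boldsymbol\xi_j|^2G_{ij}.$$

Suppose that $q\equiv\mathcal NM_0^2\ge2$, and put $\rho=(q/54)^{1/3}$. At most $q/2$ sites lie at a distance less than $\rho$ from a given site. Since $0\le G_{ij}\le1$ and $\sum_{ij}G_{ij}=\mathcal Nq$, it follows that $\operatorname{Tr}K\Lambda\ge\rho^2\mathcal Nq/4$. Equation (20) gives

$$U\ge c\,M_0^{8/3}\,(T/J)^2\,\mathcal N^{-2/3}. \tag{26}$$

By Eq. (5), no shape makes the maximal error of Eq. (1) decrease faster than $\mathcal N^{-2/3}$ in an ordered particle.

Consider now a periodic cube with even $N\ge4$. Let $\ell$ be the lattice Laplacian, with eigenvalues $\epsilon_k=2\sum_\alpha(1-\cos k_\alpha)$. Define $\mathbf M_k=\mathcal N^{-1}\sum_ie^{-ik\cdot\boldsymbol\xi_i}\mathbf s_i$, so that $\sum_k|\mathbf M_k|^2=1$.

We use Gaussian domination [20]. It applies to vector variables with a nearest-neighbour gradient interaction and an arbitrary finite single-site measure, which may include a uniform field. For sources $\mathbf v_i$ of zero sum, it states that

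$$\langle e^{\sum_i\mathbf v_i\cdot\mathbf s_i}\rangle\le\exp\Big(\frac T{2J}\sum_{ij}\ell^+_{ij}\,\mathbf v_i\cdot\mathbf v_j\Big).$$

The resulting sub-Gaussian moment bounds are, for $k\ne0$,

$$\langle|\mathbf M_k|^2\rangle\le\frac{DT}{\mathcal NJ\epsilon_k},\qquad\langle|\mathbf M_k|^4\rangle^{1/2}\le\frac{CT}{\mathcal NJ\epsilon_k}. \tag{27}$$

The eigenvalues of $\Lambda$ are $\mathcal N(M_0^2-\langle|\mathbf M_k|^2\rangle_0)$, and $\epsilon_k\ge16/N^2$ for $k\neq0$. Equation (24) thus becomes

$$U\ge U_{\rm SW}\left(1-\frac{DT}{16JNM_0^2}\right)_+^2 . \tag{28}$$

The harmonic result, with its numerical coefficient, is therefore an asymptotic lower bound at every temperature with long-range order.

### 4.3 The upper bound for generic exchange

Averaging over a coupling constant suppresses the variance of the conjugate observable. This device is familiar from spin-glass theory [21].

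In its simplest form, one adds $\eta\varepsilon\lambda_1/\mathcal N$ to every $J_{ij}$. Here $\lambda_1$ is the lowest nonzero eigenvalue of $L$, and $\eta$ is uniform on $[0,1]$. Then $\partial_\eta\langle R\rangle=\varepsilon\lambda_1\mathcal N\operatorname{Var}R/(2T)$, so the average of $\operatorname{Var}R$ is at most $2T/(\varepsilon\lambda_1\mathcal N)$. This holds for every connected shape, but for a cube it is only of order $1/N$. To reach $1/N^2$ we average on each length scale separately.

On the periodic cube, take

$$J_{ij}=J\Big[\delta_{|\boldsymbol\xi_i-\boldsymbol\xi_j|,1}+\sum_{n\ge0}a_n\eta_n\mu_n^2\,(\ell+\mu_n)^{-1}_{ij}\Big],\qquad\mu_n=4^{-n}. \tag{29}$$

The amplitudes satisfy $a_n\ge0$ and $\sum_na_n\le\varepsilon\le1$. The $\eta_n$ are independent and uniform on $[0,1]$, and a bar will denote their average.

The added exchange is ferromagnetic and translation invariant. The eigenvalues of $L$ are

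$$J\epsilon_k\Big[1+\sum_n\frac{a_n\eta_n\mu_n}{\epsilon_k+\mu_n}\Big],$$

so every spin-wave energy changes by a relative amount of at most $\varepsilon$.

Each term of the tail arises by integrating out a Gaussian field with nearest-neighbour gradient energy and mass term $\mu_n$, coupled on site to $\mathbf s_i$. Hence Eq. (27) holds for all $\eta_n$ and $H$, first for finitely many terms and then by continuity. Equation (28) holds as well, with $U_{\rm SW}$ computed from the new $L$.

Up to a constant, the tail contributes $\sum_nb_n\eta_nR_n$ to $-\mathcal H/T$, where

$$R_n=\sum_k\frac{\mu_n}{\epsilon_k+\mu_n}|\mathbf M_k|^2,\qquad b_n=\frac{J\mathcal Na_n\mu_n}{2T}.$$

Let $2^{n_*}\le N<2^{n_*+1}$. Put $R_{-1}=1$, $Q_n=R_{n-1}-R_n\ge0$ and $P_n=R_n-R\ge0$. Then

$$R=1-\sum_{n=0}^{n_*}Q_n-P_{n_*}. \tag{30}$$

A dyadic shell $|k|\sim\kappa$ contains at most $C\mathcal N\kappa^3$ nonzero wave vectors. Summing over shells gives

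$$\frac1{\mathcal N}\sum_{k\ne0}\frac{\mu}{\epsilon_k(\epsilon_k+\mu)}\le C\sqrt\mu .$$

Equation (27) and Minkowski's inequality now yield $\langle P_n^2\rangle^{1/2}\le C2^{-n}T/J$. They also yield $\langle Q_0\rangle\le DT/J$. Since $Q_n\le P_{n-1}$ for $n\ge1$, we have, uniformly in the $\eta_n$,

$$0\le\langle Q_n\rangle\le C2^{-n}T/J . \tag{31}$$

Differentiation of the Gibbs average gives

$$\operatorname{Var}Q_n=\Big(\frac1{b_{n-1}}\frac\partial{\partial\eta_{n-1}}-\frac1{b_n}\frac\partial{\partial\eta_n}\Big)\langle Q_n\rangle ,$$

where the first term is absent for $n=0$. Integrate each term over its own variable and use Eq. (31). The result is

$$\overline{\operatorname{Var}Q_n}\le\frac{CT^2\,2^n}{J^2\mathcal N}\Big(\frac1{a_{n-1}}+\frac1{a_n}\Big),$$

again without the first term for $n=0$. Applying Minkowski's inequality to Eq. (30), we arrive at

$$\big(\overline{\operatorname{Var}R}\big)^{1/2}\le\frac{CT}{JN}\Big[1+\sum_{n=0}^{n_*}\Big(\frac{2^{n-n_*}}{a_n}\Big)^{1/2}\Big]. \tag{32}$$

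Choose $a_n=(\varepsilon/4)\,2^{(n-n_*)/2}$ for $n\le n_*$, and $a_n=0$ otherwise. With Eq. (11), this gives

$$\overline{M^4\Delta}\le\frac12\,\overline{\operatorname{Var}R}\le\frac C\varepsilon\Big(\frac T{JN}\Big)^2\qquad\text{for all }T\text{ and }H. \tag{33}$$

The choice $a_n=\varepsilon/[2(n+1)^2]$ defines an interaction on the infinite lattice that is independent of $N$. For it, Eq. (33) holds with an extra factor $\ln^2N$.

Suppose now that $D\ge2$ and that $M_0$ stays above a positive constant, uniformly in $N$ and the $\eta_n$. Equation (33) bounds $\overline\Delta$ from above, while Eqs. (15) and (28) bound $\Delta$ from below at $x=1$. For the first choice of $a_n$ and large $N$, we obtain

$$c'\Big(\frac T{JN}\Big)^2\le\sup_H\overline\Delta\le\frac{C'}\varepsilon\Big(\frac T{JN}\Big)^2 . \tag{34}$$

The constants depend only on $D$ and on the lower bound for $M_0$.

By Eq. (27), $M_0^2\ge1-DW_NT/J_0$, where $W_N$ tends to the Watson integral $W\approx1.516$. Thus Eq. (34) holds unconditionally for $T<J_0/(DW)$. For Heisenberg spins this range extends to about $0.91T_c$, with the nearest-neighbour value of $T_c$ quoted in Ref. [3].

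## 5 Discussion

The two limiting forms of the superparamagnetic relation found in Ref. [3] are exact envelopes. The reduced magnetization of every isotropic classical ferromagnet lies between them, at any temperature and field. Equation (5) gives a quantitative criterion for each limit. The curve approaches $B_D$ uniformly if and only if $U\to0$, and it approaches $B_\infty$ uniformly if and only if $U\to2/D$. A single zero-field cumulant therefore decides whether Eq. (1) can be used.

The estimate $[T/(JN)]^2$ does not depend on the harmonic approximation. It is a lower bound for vector spins in every ordered nearest-neighbour particle on the simple cubic lattice. For periodic cubes with generic exchange it is also an upper bound, at fixed temperature and at every field.

Two questions are not settled here. First, Eq. (33) requires periodic boundaries and the average over the tail. We have not proved an $N^{-2}$ upper bound at fixed $T$ for strictly nearest-neighbour exchange or for free boundaries. By Eq. (19), it would suffice to do so in zero field to cover all fields up to the order of $H_S$. Second, we do not know whether the exponent $3/4$ in Eq. (5) can be replaced by 1 for $D\ge2$. Concavity of $m(H)$ for vector spins would imply this.
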